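\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Discretization of Langevin Diffusions without Fisher Information:
A Short Proof of the Second-Order KL Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mou, Flammarion, Wainwright and Bartlett showed that the Euler--Maruyama
scheme approximates the time-$T$ law of a Langevin diffusion with KL error
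$O(\eta^2d^2T)$, without convexity. We give a short proof that never
differentiates a density. Its key step is the chain rule for entropy: the
part of an Euler increment that can be predicted from its endpoint is
controlled by the entropy gained in that step, and these gains telescope.
The displayed bound in their preprint needs four corrections, each of which
we show to be necessary. We prove the corrected bound with explicit
constants and without its fourth-order term.
\end{abstract}

\section{Introduction}

Many algorithms for sampling and non-convex optimization simulate the
Langevin diffusion
\begin{equation}\label{eq:sde}
  dX_t=b(X_t)\,dt+dB_t,
\end{equation}
where $b:\R^d\to\R^d$ and $B$ is a standard Brownian motion independent of
$X_0$. When $b=-\frac12\nabla U$, the density proportional to $e^{-U}$ is
invariant. The Euler--Maruyama scheme with step size $\eta$ freezes the
drift between grid points. In continuous time, it reads
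\begin{equation}\label{eq:euler}
  \hX_t=X_0+\int_0^t v_r\,dr+B_t,\qquad
  v_t:=b(\hX_{k\eta})\quad\text{for }t\in[k\eta,(k+1)\eta).
\end{equation}
We write $\pi_t$ and $\hpi_t$ for the laws of $X_t$ and $\hX_t$.

Girsanov's theorem bounds the Kullback--Leibler (KL) divergence between the
two path laws by $O(\eta dT)$, as shown by Dalalyan~\cite{Dal}. Mou,
Flammarion, Wainwright and Bartlett~\cite{MFWB} found that the marginals are
much closer: if $\nabla b$ is Lipschitz, then
$\KL{\hpi_T}{\pi_T}=O(\eta^2d^2T)$. The reason is that only the backward
conditional mean $\E[\hX_t-\hX_{k\eta}\mid\hX_t]$ matters, and this is
typically of size $\eta$ although the increment has size $\sqrt\eta$. They
bound it by the Fisher information of $\hpi_{k\eta}$. Much of their proof
then goes into estimating this Fisher information, and into the tail and
smoothness bounds that justify differentiating the densities. Is any of this
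regularity needed?

\paragraph{Our contributions:}
We show that it is not. The backward conditional mean can be bounded directly
by a difference of entropies, by expanding the joint entropy of the two ends
of a step in both orders (Lemma~\ref{lem:entropy}). This takes a few lines
and uses no smoothness of the drift. Together with a duality argument and one
Taylor expansion, it gives an error bound for every step size
(Theorem~\ref{thm:general}). A second-moment estimate then yields the main
theorem of~\cite{MFWB} (Theorem~\ref{thm:main}). Table~\ref{tab} compares the
two proofs. We use no result of~\cite{MFWB}. The only outside tools are
It\^o's formula, the backward Kolmogorov equation, the Donsker--Varadhan
formula and textbook properties of entropy.

\begin{table}[t]
\centering\small
\begin{tabular}{|p{0.21\textwidth}|p{0.40\textwidth}|p{0.27\textwidth}|}
\hline
Task & Proof in~\cite{MFWB} & This paper\\ \hline
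Reduce KL to a drift error &
Two Fokker--Planck equations; bounds on the densities and two derivatives of
their logarithms (Lemmas 1, 2, 14, 15) &
It\^o's formula for one bounded test function\\ \hline
Bound the backward mean &
Integration by parts; de Bruijn inequality; transfer of Fisher information to
grid points (Lemmas 4--10) &
Chain rule for entropy\\ \hline
Bound moments &
Higher moments, by martingale inequalities (Lemma 11) &
One-step recursion for the second moment\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab}
\end{table}

\paragraph{Related work:}
The closest work is~\cite{MFWB}. We keep its reduction to a conditional drift
error, its Taylor expansion at the current point, and its idea that the total
change in entropy limits the total error. Our numbering and our comments on
its statement refer to the arXiv version; we have not compared them with the
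journal version.

The later extensions of this argument that we know of all estimate
derivatives of the numerical density. Li and Wang~\cite{LW} bound the Fisher
information under a warm start, Huang, Jin and Li~\cite{HJL} use Stam's
inequality and Jacobian estimates, and Lytras, Sabanis and Zhang~\cite{LSZ}
bound it for a tamed scheme. Li, Wang and Wang~\cite{LWW} use Malliavin
calculus. Altschuler and Chewi~\cite{AC} take a different route, by shifted
couplings. It allows singular initial laws, but their general bound
(Theorem~1.2 there) has an extra factor logarithmic in the number of steps.

Our tools have classical sources. Inequalities like
Proposition~\ref{prop:dual} are proved by PDE methods in~\cite{BRS,MFWB,VW};
our proof uses the logarithmic transformation from stochastic
control~\cite{Fle,BD}. Lemma~\ref{lem:entropy} is a one-step analogue of
F\"ollmer's relation between the energies of the forward and backward drifts
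of a diffusion~\cite{Fol}. Its proof uses the standard bound of conditional
entropy by estimation error~\cite[Chapter~8]{CT}. Without its left-hand side,
the lemma is a form of the variational inequality for the heat flow used
in~\cite{DMM}. What we believe to be new is its use to bypass the Fisher
information in the analysis of the Euler scheme.

\paragraph{Notation:}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\nabla b$ for
the Jacobian. The differential entropy of a density $p$, or of a random vector
with that density, is $H=-\int p\log p$. We set
\[
  A_0:=\|b(0)\|,\qquad m_0:=\E\|X_0\|^2,\qquad
  \En_t:=\int_0^t\E\|v_r\|^2\,dr .
\]
Throughout, $m_0$ and $H(\pi_0)$ are finite; otherwise the bounds are vacuous.

\section{Main Results}

We first state the results and compare them with~\cite{MFWB}, and then
outline the proof.

\subsection{Statement of main results}

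The following four assumptions are those of~\cite{MFWB}. Each inequality is
required for all $x,y\in\R^d$.

\begin{assumption}[Lipschitz drift]\label{a1}
$\|b(x)-b(y)\|\le L_1\|x-y\|$.
\end{assumption}
\begin{assumption}[Lipschitz Jacobian]\label{a2}
$\|\nabla b(x)-\nabla b(y)\|\le L_2\|x-y\|$.
\end{assumption}
\begin{assumption}[Dissipativity]\label{a3}
$\ip{b(x)}{x}\le-\mu\|x\|^2+\beta$, where $\mu,\beta>0$.
\end{assumption}
\begin{assumption}[Initial density]\label{a4}
$-\log\pi_0(x)\le h_0+\|x\|^2/\sigma_0^2$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a1}--\ref{a4} hold and let $\eta\in(0,\frac1{2L_1})$. If
$b$ is not a gradient, suppose also that $\eta\le\mu/L_1^2$. Set
$M:=\max\{\sigma_0^2d,\,m_0\}+\frac{\beta+d}{\mu}$. Then for every $T>0$,
\begin{equation}\label{eq:main}
  \KL{\hpi_T}{\pi_T}\le 700\,\eta^2\left\{L_1^2\left[h_0-H(\pi_0)
  +M\Big(\frac1{\sigma_0^2}+TL_1^2\Big)\right]+TL_2^2d^2\right\}.
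\end{equation}
\end{theorem}

For comparison, Theorem~1 of~\cite{MFWB} displays the bound
\begin{equation}\label{eq:printed}
  c_0\eta^2\left\{h_0+H(\pi_0)+A_0^2+\Big(\sigma_0^2d+\frac{\beta+d}{\mu}\Big)
  \Big(\frac1{\sigma_0^2}+TL_1^2\Big)+TL_2^2d^2\right\}+c_1\eta^4L_2^2K
\end{equation}
for all $\eta<\frac1{2L_1}$, where $c_0,c_1$ are universal and $K\ge0$ depends
only on $A_0,L_1,\sigma_0,\mu,\beta,d$. Our bound does not need the term
$A_0^2$ or the term of order $\eta^4$. The other differences are corrections.
Read literally, \eqref{eq:printed} is false, and Appendix~\ref{app} shows that
none of the following four changes can be omitted.
\begin{enumerate}
\item[(a)] The entropy must enter as $\int\pi_0\log\pi_0=-H(\pi_0)$. This is
the quantity that the proof of their Lemma~6 produces.
\item[(b)] The factor $L_1^2$ that multiplies the Fisher information in their
Proposition~1 must be kept. It can be dropped when $L_1\le1$.
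\item[(c)] Assumption~\ref{a4} is a lower bound on $\pi_0$ and does not control
$m_0$. Their moment estimate tacitly uses $m_0\lesssim\sigma_0^2d$.
\item[(d)] For a drift that is not a gradient, the scheme can diverge
exponentially when $\eta>2\mu/L_1^2$. Our threshold is thus sharp up to a
factor of two. Gradient drifts need no extra condition.
\end{enumerate}
For the step sizes excluded in (d), our proof still gives~\eqref{eq:main} with
$M$ replaced by the larger of $M$ and $\sup_{t\le T}\E\|\hX_t\|^2$.

Theorem~\ref{thm:main} follows from an inequality that needs no
dissipativity, no pointwise bound on $\pi_0$, and no restriction on the step
size.

\begin{theorem}\label{thm:general}
Under Assumptions~\ref{a1} and~\ref{a2}, for all $\eta>0$ and $T>0$,
\begin{equation}\label{eq:general}
  \KL{\hpi_T}{\pi_T}\le\eta^2\Big\{L_1^2\big[2H(\hpi_T)-2H(\pi_0)+3\En_T\big]
  +TL_2^2d^2\Big\}.
\end{equation}
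\end{theorem}

It also covers non-negative potentials, for which Theorem~2 of~\cite{MFWB}
gives a bound that grows faster than linearly in $T$. Ours grows linearly.

\begin{corollary}\label{cor}
Let Assumptions~\ref{a1} and~\ref{a2} hold, with $b=-\nabla f$ and $f\ge0$. For
$\eta\in(0,\frac1{2L_1})$ and $T>0$, set $F:=2\E f(X_0)+L_1dT$. Then
\[
  \KL{\hpi_T}{\pi_T}\le\eta^2\left\{L_1^2\left[d\log\frac{6\pi e\,(m_0+TF+Td)}{d}
  -2H(\pi_0)+3F\right]+TL_2^2d^2\right\}.
\]
\end{corollary}

\subsection{Overview of proof}

The proof has three steps, carried out in
Sections~\ref{sec:dual},~\ref{sec:entropy} and~\ref{sec:moments}.

\paragraph{Step 1:}
We bound the KL divergence by the part of the drift error that is visible from
the current position.

\begin{proposition}\label{prop:dual}
Under Assumption~\ref{a1}, let $e_t:=\E[v_t-b(\hX_t)\mid\hX_t]$. Then
\[
  \KL{\hpi_T}{\pi_T}\le\frac12\int_0^T\E\|e_t\|^2\,dt .
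\]
\end{proposition}

\paragraph{Step 2:}
To first order, $e_t$ equals $-\nabla b(\hX_t)\,\E[\hX_t-\hX_{k\eta}\mid\hX_t]$.
We control this conditional mean by the increments of a single monotone
function.

\begin{proposition}\label{prop:back}
Under Assumption~\ref{a1}, the function $\Phi(t):=2H(\hpi_t)+\En_t$ is finite
and non-decreasing. For $t\in[k\eta,(k+1)\eta]$,
\[
  \E\big\|\E[\hX_t-\hX_{k\eta}\mid\hX_t]\big\|^2
  \le(t-k\eta)\big(\Phi(t)-\Phi(k\eta)\big).
\]
\end{proposition}

Jensen's inequality would give a bound of order $\eta d$ at every step.
Proposition~\ref{prop:back} replaces $d$ by an increment of $\Phi$. These
increments add up to $\Phi(T)-\Phi(0)$ however many steps there are, which
gains a factor of $\eta$ and yields Theorem~\ref{thm:general}.

\paragraph{Step 3:}
We bound $H(\hpi_T)$ and $\En_T$ by second moments of the scheme. This gives
Theorem~\ref{thm:main} and Corollary~\ref{cor}.

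\section{KL Bounds by Duality: Proof of Proposition~\ref{prop:dual}}
\label{sec:dual}

The Donsker--Varadhan formula~\cite[Lemma~1.4.3]{DE} expresses $\KL{p}{q}$ as
the supremum of $\int g\,dp-\log\int e^g\,dq$ over bounded continuous $g$. By
bounded pointwise approximation, we may restrict to $g\in C_c^\infty(\R^d)$. So
it suffices to show, for each such $g$, that
\begin{equation}\label{eq:dv}
  \E g(\hX_T)-\log\E e^{g(X_T)}\le\frac12\int_0^T\E\|e_t\|^2\,dt .
\end{equation}
We will use only that $v$ is adapted with $\En_T<\infty$, and not its relation
to $b$. We may therefore keep $v$ and $\hX$ fixed and replace $b$ by a
mollification. Mollifications of $b$ are $L_1$-Lipschitz and converge uniformly
to $b$, so both sides of~\eqref{eq:dv} pass to the limit, the left side by
Gr\"onwall's lemma. Assume then that $b$ is smooth, with bounded first and
second derivatives.

Let $X^x$ solve~\eqref{eq:sde} from $x$, and set $w(t,x):=\E e^{g(X^x_{T-t})}$.
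For such $b$ and $g$, the function $w$ is $C^{1,2}$ and solves the backward
Kolmogorov equation $\partial_tw+\ip{b}{\nabla w}+\frac12\Delta w=0$;
see~\cite[Chapter~5, \S6]{Fri}. It is bounded above and away from zero. Its
gradient is bounded because $\|X_t^x-X_t^y\|\le e^{L_1t}\|x-y\|$. Hence
$u:=\log w$ is bounded, has bounded gradient, and satisfies
\[
  \partial_tu+\ip{b}{\nabla u}+\tfrac12\Delta u=-\tfrac12\|\nabla u\|^2,
  \qquad u(T,\cdot)=g .
\]
Write $G_t:=\nabla u(t,\hX_t)$. It\^o's formula for $u(t,\hX_t)$ gives
\begin{align*}
  \E g(\hX_T)-\E u(0,X_0)
  &=\int_0^T\E\Big[\ip{G_t}{v_t-b(\hX_t)}-\tfrac12\|G_t\|^2\Big]dt\\
  &=\int_0^T\E\Big[\ip{G_t}{e_t}-\tfrac12\|G_t\|^2\Big]dt
  \;\le\;\frac12\int_0^T\E\|e_t\|^2\,dt,
\end{align*}
where the second equality holds because $G_t$ is a function of $\hX_t$. By
Jensen's inequality, $\E u(0,X_0)\le\log\E w(0,X_0)=\log\E e^{g(X_T)}$. This
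proves~\eqref{eq:dv}.\qed

\section{Controlling the Backward Increment}\label{sec:entropy}

We use three facts about differential entropy~\cite[Chapter~8]{CT}. The first
two are the chain rule and the fact that conditioning does not increase
entropy. The third is Gibbs' inequality, $H(Z)\le-\E\log q(Z)$ for any density
$q$. With $q$ Gaussian, it reads
\begin{equation}\label{eq:gauss}
  H(Z)\le\frac d2\log(2\pi s)+\frac{\E\|Z-a\|^2}{2s}
  \qquad\text{for all }a\in\R^d,\ s>0 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:back}}

\begin{lemma}\label{lem:entropy}
Let $Y,V$ be square-integrable random vectors in $\R^d$, with $H(Y)$ finite.
Let $Y':=Y+sV+W$, where $s>0$ and $W\sim\Nor(0,sI)$ is independent of $(Y,V)$.
Then $H(Y')$ is finite, and
\[
  \E\big\|\E[Y'-Y\mid Y']\big\|^2\le s^2\,\E\|V\|^2+2s\big(H(Y')-H(Y)\big).
\]
\end{lemma}

\begin{proof}
Call the left-hand side $D$. Looking forward in time,
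\[
  H(Y')\ge H(Y'\mid Y)\ge H(Y'\mid Y,V)=H(W)=\frac d2\log(2\pi s)+\frac d2 .
\]
Since $H(Y')<\infty$ by~\eqref{eq:gauss}, these entropies are finite. Looking
backward, the Pythagorean theorem gives
$\E\|Y-\E[Y\mid Y']\|^2=\E\|Y'-Y\|^2-D=sd+s^2\E\|V\|^2-D$.
Applying~\eqref{eq:gauss} conditionally on $Y'$, with $a=\E[Y\mid Y']$, we get
\[
  H(Y\mid Y')\le\frac d2\log(2\pi s)+\frac d2+\frac{s^2\E\|V\|^2-D}{2s}.
\]
The claim follows from the chain rule $H(Y')-H(Y)=H(Y'\mid Y)-H(Y\mid Y')$.
\end{proof}

Since $b$ grows at most linearly, every $\hX_t$ is square-integrable. For
$k\eta\le r<t\le(k+1)\eta$, take $Y=\hX_r$, $V=b(\hX_{k\eta})$, $W=B_t-B_r$ and
$s=t-r$. Then $Y'=\hX_t$ and $s\,\E\|V\|^2=\En_t-\En_r$. The lemma with
$r=k\eta$ shows, by induction on $k$, that $\Phi$ is finite. For general $r$ it
gives
\[
  0\le\E\big\|\E[\hX_t-\hX_r\mid\hX_t]\big\|^2\le(t-r)\big(\Phi(t)-\Phi(r)\big),
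\]
which proves both remaining claims of Proposition~\ref{prop:back}.\qed

\subsection{Proof of Theorem~\ref{thm:general}}

Let $t_k:=\min\{k\eta,T\}$ and fix $t\in(t_k,t_{k+1})$. Write $s:=t-t_k$,
$W:=B_t-B_{t_k}$ and $Z:=\hX_{t_k}+sv_t=\hX_t-W$. Then
\[
  b(\hX_t)-v_t=\nabla b(\hX_t)(\hX_t-\hX_{t_k})+R_1+R_2,
\]
where, by Assumptions~\ref{a2} and~\ref{a1} respectively,
\begin{align*}
  R_1&:=b(\hX_t)-b(Z)-\nabla b(\hX_t)W, & \|R_1\|&\le\tfrac12L_2\|W\|^2,\\
  R_2&:=b(Z)-b(\hX_{t_k})-s\nabla b(\hX_t)v_t, & \|R_2\|&\le2L_1s\|v_t\| .
\end{align*}
Now condition on $\hX_t$. We bound the linear term by
Proposition~\ref{prop:back} and the remainders by Jensen's inequality. As
$\E\|W\|^4=s^2d(d+2)\le3s^2d^2$ and $\Phi(t)\le\Phi(t_{k+1})$, we obtain
\[
  \E\|e_t\|^2\le3L_1^2\,s\big(\Phi(t_{k+1})-\Phi(t_k)\big)
  +\tfrac94L_2^2d^2s^2+12L_1^2s^2\,\E\|v_t\|^2 .
\]
On the interval $(t_k,t_{k+1})$ the drift $v_t$ is constant, the integral of
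$s$ is at most $\eta^2/2$, and the integral of $s^2$ is at most
$\eta^2(t_{k+1}-t_k)/3$. Summing over $k$ and using
Proposition~\ref{prop:dual},
\[
  \KL{\hpi_T}{\pi_T}\le\eta^2\Big\{\tfrac34L_1^2\big(\Phi(T)-\Phi(0)\big)
  +\tfrac38TL_2^2d^2+2L_1^2\En_T\Big\}.
\]
Since $\Phi(T)-\Phi(0)=2H(\hpi_T)-2H(\pi_0)+\En_T$ is non-negative, this
implies~\eqref{eq:general}.\qed

\section{Moment Estimates}\label{sec:moments}

Let $x':=x+\eta b(x)+\sqrt\eta\,\xi$, with $\xi\sim\Nor(0,I)$, denote one step
of the scheme from $x$. If $b=-\nabla f$ and $\eta\le\frac1{2L_1}$, then
Assumption~\ref{a1} gives the usual descent inequality
\begin{equation}\label{eq:descent}
  \E f(x')\le f(x)-\eta\|b(x)\|^2+\tfrac{L_1}2\big(\eta^2\|b(x)\|^2+\eta d\big)
  \le f(x)-\tfrac\eta2\|b(x)\|^2+\tfrac\eta2L_1d .
\end{equation}

\subsection{Dissipative drifts: Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:moment}
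Under the hypotheses of Theorem~\ref{thm:main}, $\E\|\hX_t\|^2\le50M$ and
$\E\|v_t\|^2\le36L_1^2M$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Assumptions~\ref{a1} and~\ref{a3} give
$\ip{b(0)}{x}-L_1\|x\|^2\le\beta-\mu\|x\|^2$. Letting $\|x\|\to\infty$ shows
$\mu\le L_1$, and taking $x=b(0)/(2L_1)$ shows $A_0^2\le4L_1\beta$. Hence
\begin{equation}\label{eq:growth}
  \|b(x)\|^2\le\tfrac32L_1^2\|x\|^2+3A_0^2\le\tfrac32L_1^2\|x\|^2+12L_1\beta .
\end{equation}
Assumption~\ref{a3} also gives
\begin{equation}\label{eq:step}
  \E\|x'\|^2\le(1-2\eta\mu)\|x\|^2+\eta(2\beta+d)+\eta^2\|b(x)\|^2 .
\end{equation}
We claim that there is a function $\Psi$ with
\begin{equation}\label{eq:lyap}
  \|x\|^2\le\Psi(x)\le2\|x\|^2+\beta/\mu,\qquad
  \E\Psi(x')\le(1-\eta\mu/2)\Psi(x)+8\eta(\beta+d).
\end{equation}
If $\eta\le\mu/L_1^2$, take $\Psi(x)=\|x\|^2$. By~\eqref{eq:growth}, the last
term of~\eqref{eq:step} is at most $\frac32\eta\mu\|x\|^2+6\eta\beta$, as
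required.

If $b=-\nabla f$, then by Assumption~\ref{a3} the function $f$ increases along
rays outside the ball $\|x\|^2\le\beta/\mu$. So it has a global minimizer $x_*$
in that ball. Normalizing $f(x_*)=0$, we have
$0\le f(x)\le\frac{L_1}2\|x-x_*\|^2\le L_1(\|x\|^2+\beta/\mu)$. Thus
$\Psi(x):=\|x\|^2+2\eta f(x)$ satisfies the first part of~\eqref{eq:lyap}.
Adding $2\eta$ times~\eqref{eq:descent} to~\eqref{eq:step} cancels
$\|b(x)\|^2$, and leaves
\[
  \E\Psi(x')\le\Psi(x)-2\eta\mu\|x\|^2+\eta\big(2\beta+\tfrac32d\big)
  \le(1-\eta\mu)\Psi(x)+\eta\big(3\beta+\tfrac32d\big).
\]
This proves the claim.

Iterating~\eqref{eq:lyap} gives
$\E\|\hX_{k\eta}\|^2\le\max\{2m_0+\beta/\mu,\,16(\beta+d)/\mu\}\le16M$. Since
$\beta\le L_1M$, inequality~\eqref{eq:growth} then gives
$\E\|v_t\|^2\le36L_1^2M$. Between grid points,
$\E\|\hX_t\|^2\le(4\sqrt M+6\eta L_1\sqrt M)^2+\eta d\le50M$.
\end{proof}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:moment}, Gibbs'
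inequality with $q=\pi_0$, and Assumption~\ref{a4},
\[
  \En_T\le36\,TL_1^2M,\qquad H(\hpi_T)\le h_0+50M/\sigma_0^2 .
\]
It remains to express the entropy bound through
$Q:=h_0-H(\pi_0)+M/\sigma_0^2$. Since $\pi_0$ integrates to one,
Assumption~\ref{a4} forces $h_0\ge\frac d2\log(\pi\sigma_0^2)$. So
\eqref{eq:gauss} with $a=0$ and $s=\sigma_0^2$ gives
\[
  H(\pi_0)\le h_0+\frac d2\log2+\frac{m_0}{2\sigma_0^2}
  \le h_0+\frac67\cdot\frac M{\sigma_0^2}.
\]
Hence $M/\sigma_0^2\le7Q$, and $H(\hpi_T)-H(\pi_0)\le Q+49M/\sigma_0^2\le344Q$.
Substituting into Theorem~\ref{thm:general} yields
\[
  \KL{\hpi_T}{\pi_T}\le\eta^2\big\{L_1^2\,(688\,Q+108\,TL_1^2M)+TL_2^2d^2\big\},
\]
which implies~\eqref{eq:main}.\qed

\subsection{Non-negative potentials: Proof of Corollary~\ref{cor}}

Sum~\eqref{eq:descent} over the steps up to time $T$, using the actual length
of the last step in place of $\eta$. As $f\ge0$, this gives $\En_T\le F$.
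By~\eqref{eq:euler} and the Cauchy--Schwarz inequality,
$\E\|\hX_T\|^2\le m:=3(m_0+TF+Td)$. Taking $a=0$ and $s=m/d$
in~\eqref{eq:gauss} gives $2H(\hpi_T)\le d\log(2\pi em/d)$. The corollary now
follows from Theorem~\ref{thm:general}.\qed

\section{Discussion}

The second-order KL rate does not require any estimate on the derivatives of
the numerical density. It is enough that the entropy gained by the scheme adds
up to a quantity bounded independently of the number of steps.
Propositions~\ref{prop:dual} and~\ref{prop:back} use neither the formula for
the frozen drift nor the uniformity of the grid, so they may be useful for
variable step sizes and for tamed or stochastic drifts. The argument does need
a finite initial entropy and additive, non-degenerate noise. We do not know an
equally short proof for the underdamped dynamics.

\appendix
\section{Necessity of the Corrections}\label{app}

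Each example below has a linear drift with $L_2=A_0=0$ and $\beta=1$, so the
term of order $\eta^4$ in~\eqref{eq:printed} vanishes. In each case the bound
fails when the correction in question is omitted, whether or not the others are
made.

\paragraph{Corrections (a) and (b):}
Take $d=1$, $b(x)=-Lx$ and $L_1=\mu=L$. Let $\pi_0=\Nor(0,\frac1{2L})$, which is
invariant, and let $\eta=T=\frac1{4L}$. Then
$\hpi_T=\Nor(0,\frac{17}{16}\cdot\frac1{2L})$, so the KL divergence is a
positive constant independent of $L$. Assumption~\ref{a4} holds with
$\sigma_0^2=1/L$ and $h_0=\frac12\log(\pi/L)$. Moreover
$H(\pi_0)=h_0+\frac12$ and $M(\sigma_0^{-2}+TL_1^2)=\frac{15}4$. With the sign
$+H(\pi_0)$, the bound is negative for large $L$. With the sign $-H(\pi_0)$ but
without the factor $L_1^2$, it equals $\frac{13}4c_0\eta^2$, which tends to zero
as $L\to\infty$.

\paragraph{Correction (c):}
Take $d=1$, $b(x)=-x$, $\eta=T=\frac14$ and
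$\pi_0=\frac12\Nor(0,\frac12)+\frac12\Nor(R,\frac12)$. Assumption~\ref{a4} holds
with $\sigma_0=1$ and $h_0=\log(2\sqrt\pi)$, and $H(\pi_0)$ is within $\log2$ of
the entropy of $\Nor(0,\frac12)$. So~\eqref{eq:printed} stays bounded as
$R\to\infty$. The second mixture component is centered at $0.75R$ under $\hpi_T$
and at $e^{-1/4}R>0.77R$ under $\pi_T$, and the variances do not depend on $R$.
The probability of $[0.74R,\,0.76R]$ therefore tends to $\frac12$ under $\hpi_T$
and to $0$ under $\pi_T$. Hence the KL divergence tends to infinity.

\paragraph{Correction (d):}
Take $d=2$, $\mu\in(0,\frac14)$ and $b(x)=-\mu x+\sqrt{1-\mu^2}\,Jx$, where $J$
is rotation by a right angle. Then $L_1=1$. The law
$\pi_0=\Nor(0,\frac1{2\mu}I)$ is invariant and satisfies Assumption~\ref{a4}
with $\sigma_0^2=1/\mu$. The scheme has $\hpi_{k\eta}=\Nor(0,\frac{a_k}{2\mu}I)$,
where $a_0=1$ and $a_{k+1}=(1-2\eta\mu+\eta^2)a_k+2\eta\mu$. For every
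$\eta\in(2\mu,\frac12)$, the divergence
$\KL{\hpi_{k\eta}}{\pi_{k\eta}}=a_k-1-\log a_k$ grows exponentially in $k$,
whereas~\eqref{eq:printed} is affine in $T=k\eta$. The corresponding step
in~\cite{MFWB} is the proof of Lemma~11, which applies Assumption~\ref{a3} to
the conditional drift $\E[v_t\mid\hX_t]$ rather than to $b$.

\end{document}
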